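\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\IP}[2]{\left<#1,#2\right>}
\newcommand{\vn}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SK}{\mathcal{K}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Uniform stability and expanders for the ideal curve flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L^2$-gradient flow of $\frac12\int k_s^2\,ds$ on closed planar
curves. We show that a curve close to a multiply-covered circle in the Lipschitz
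norm flows to such a circle, with a threshold independent of the number of
coverings, and that any flow whose length is $o(t^{1/6})$ converges to a circle.
Both hypotheses are of optimal order: we construct self-similarly expanding
solutions in every regular homotopy class. These include embedded curves
arbitrarily close to a circle in every H\"older norm weaker than Lipschitz, and
the ideal lemniscate conjectured by Andrews and Wheeler.
\end{abstract}
\maketitle

\section{Overview}

The \emph{ideal energy} of a smooth closed immersed planar curve $\gamma$, with
curvature $k$, length $L$ and turning number $\omega$, is
\[
E[\gamma]=\frac12\int_\gamma k_s^2\,ds\,.
\]
Its steepest descent flow in $L^2(ds)$ is the \emph{ideal curve flow}. Andrews,
McCoy, Wheeler and Wheeler \cite{AMWW} proved that this flow exists for all time,
that it converges to an $\omega$-circle (a round circle covered $\omega$ times) if
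$L$ stays bounded, and that $L$ does stay bounded if $L^3E$ is initially small.
McCoy and Wheeler \cite{MW} replaced the last condition by smallness of
$L\int(k-\overline k)^2ds$, and also treated $W^{2,2}$ data and energies of higher
order. In both papers the threshold depends on $\omega$, through a spectral gap
that closes as $|\omega|\to\infty$. Here we weaken both the smallness condition and
the length condition, and we show by examples that the new conditions are of
optimal order. Section \ref{Ssetting} fixes notation and records what we use from
\cite{AMWW}.

Sections \ref{Ssmooth} and \ref{Sstab} concern stability. For $\omega\ge1$, the
\emph{radial graph} of $u:\R/2\pi\omega\Z\to\R$ is the curve
\[
\phi\mapsto e^{u(\phi)+i\phi}\in\C=\R^2\,.
\]
It has turning number $\omega$; for $\omega\le-1$ we reverse the orientation. We
assume only that $\vn u_{C^1}=\vn u_\infty+\vn{u'}_\infty$ is below an absolute
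constant. For fixed $\omega$, the curves treated in \cite{AMWW,MW} are of this form
up to similarity once the thresholds there are small enough. In contrast, our
condition places no bound on the curvature. Small Lipschitz data were treated by Koch
and Lamm \cite{KL} for fourth order flows of entire graphs, and stability uniform in
the period has been studied for periodic patterns, see \cite{JP,HRS}. Our proof
replaces the spectral gap by weighted energy estimates in the spirit of \cite{MS}.

Section \ref{Sgrowth} treats arbitrary initial data. There we show that a flow which
does not converge must reach lengths of order $t^{1/6}$.

Sections \ref{Srings} and \ref{Slem} construct \emph{expanders}, which are closed
curves that evolve by the dilations $(1+6\lambda t)^{1/6}$ with $\lambda>0$. The only
earlier examples that we know of are the epicyclic expanders of Andrews and Wheeler
\cite{AW}, which have large turning number (see also the last remark of Section
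\ref{Srings}). In Section \ref{Srings} we find embedded expanders by bending a
periodic stationary curve into a large ring, an idea used in \cite{AW} for the
elastic flow. In Section \ref{Slem} we construct the \emph{ideal lemniscate}, an
expanding figure-eight. Its existence was conjectured in \cite{AW}, and is recorded
as a conjecture by Okabe and Wheeler \cite{OW}, who construct lemniscate-like critical
points of the length-penalised energy.

The following statement collects Theorems \ref{TMstab}, \ref{TMgrowth},
\ref{TMrings} and \ref{TMlem} and Corollary \ref{Cenergy}.

\begin{thm}\label{TMoverview}
There are constants $\varepsilon_0,\varepsilon_1,C>0$, independent of $\omega$, such
that the ideal curve flow $\gamma_t$ with smooth initial data $\gamma_0$ of turning
number $\omega$ has the following properties.
\begin{enumerate}
\item[(a)] If $\gamma_0$ is the radial graph of $u_0$ and
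$\vn{u_0}_{C^1}\le\varepsilon_0$, then every $\gamma_t$ is a radial graph with
$\vn{u(\cdot,t)}_{C^1}\le C\vn{u_0}_{C^1}$, and $\gamma_t$ converges exponentially
fast in $C^\infty$ to an $\omega$-circle. In particular, this convergence holds if
$(L^3E)[\gamma_0]\le\varepsilon_1\omega^2$.
\item[(b)] For arbitrary $\gamma_0$, either $\gamma_t$ converges exponentially fast in
$C^\infty$ to an $\omega$-circle, or $L(t)\to\infty$ and
\[
\max_{[0,t]}L\ \ge\ \big(\varepsilon_1\max\{1,\omega^2\}\,t\big)^{1/6}
\qquad\text{for all }t\ge0\,.
\]
\end{enumerate}
Moreover, expanders exist for every turning number:
\begin{enumerate}
\item[(c)] For each $\omega\ne0$ there are expanders that are radial graphs of
functions $u_n$ with $\vn{u_n}_\infty\to0$ and $\vn{u_n'}_\infty\le9$. For
$\omega=\pm1$ they are embedded.
\item[(d)] For $\omega=0$ there is an expanding figure-eight.
\end{enumerate}
\end{thm}

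By (c) and (d), the exponent $1/6$ in (b) is optimal for every $\omega$. In
particular, a hypothesis on length cannot be dispensed with in any regular homotopy
class, even for embedded curves. By (c), the best Lipschitz threshold in (a) lies
between $\varepsilon_0$ and $9$ for every $\omega\neq0$, and the convergence in (a) fails
if $C^1$ is replaced by $C^{0,\beta}$ with $\beta<1$.

Some questions remain. For the best threshold on $L^3E$, (a) and (c) give only a lower
bound of order $\omega^2$ and an upper bound of order $\omega^4$. We also do not prove
that the lemniscate is stable, or settle the conjecture of \cite{AW} that generic flows
approach circles or lemniscates.

\section{The ideal curve flow}\label{Ssetting}

We write $\tau=\gamma_s=e^{i\theta}$, $\nu=i\tau$, $k=\theta_s$ and
$h=\IP\gamma\nu$. The flow is
\[
\partial_t\gamma=\SK\nu\,,\qquad \SK=k_{ssss}+k^2k_{ss}-\tfrac12kk_s^2\,.
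\]
It commutes with isometries and changes of orientation. Dilating a curve by $R$
multiplies $\SK$ by $R^{-5}$. We use the following result.

\begin{thm}[{\cite[Theorem 1.1]{AMWW}}]\label{TMknown}
Every smooth closed immersed curve generates a unique smooth ideal curve flow, defined
for all $t\ge0$, along which $\frac{d}{dt}E=-\vn\SK_2^2$. If the length is bounded, the
flow converges exponentially fast in $C^\infty$ to an $\omega$-circle.
\end{thm}

As in \cite{AMWW}, put $M=k_{sss}$ and $N=kk_{ss}-\frac12k_s^2$. Then
\begin{equation}\label{EQforce}
N_s=kM\,,\qquad \SK=M_s+kN\,,\qquad\text{so}\qquad (N\tau+M\nu)_s=\SK\nu\,.
\end{equation}
Pairing the last identity, and also $\tau_s=k\nu$, with $\gamma$ and integrating by
parts gives
\begin{equation}\label{EQdil}
\int_\gamma\SK h\,ds=-\int_\gamma N\,ds=3E\,,\qquad\int_\gamma kh\,ds=-L\,.
\end{equation}

We also need a way to recognise radial graphs.

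\begin{lem}\label{Lgraph}
A closed curve with $h<0$ everywhere is a radial graph, with $u=\log|\gamma|$ and
$u'=-\IP\gamma\tau/h$. In particular, if $|\gamma+\nu|\le\eta\le\frac12$ everywhere,
then $\gamma$ is a radial graph with $\vn u_{C^1}\le4\eta$.
\end{lem}

\begin{proof}
Write $\gamma=e^{u+i\phi}$. Then
$(u+i\phi)_s=\tau/\gamma=(\IP\gamma\tau-ih)/|\gamma|^2$, so $\phi_s>0$ and $u'$ is as
stated. The quotient $\gamma/\tau$ stays in the lower half-plane, so $\phi$ increases
by $2\pi\omega$ in total. For the second claim, each of $|h+1|$, $|\IP\gamma\tau|$ and
$\big||\gamma|-1\big|$ is at most $\eta$.
\end{proof}

\section{Smoothing of small Lipschitz data}\label{Ssmooth}

In this section and the next we take $\omega\ge1$, and $C$ denotes an absolute
constant. In particular $C$ never depends on $\omega$. We regard periodic functions as
functions on $\R$ and integrate them over $\R$ against the weights
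\[
\psi(x)=\frac1{\pi\ell}\sech\frac{x-x_0}{\ell}\,,\qquad x_0\in\R,\quad\ell>0\,.
\]
These satisfy $\int\psi=1$ and $|\psi^{(i)}|\le C_i\ell^{-i}\psi$. They vary by at most
a factor $e$ on any interval of length $\ell$. Hence an integral inequality that holds
on all intervals of a given length at most $\ell$ can be summed to a weighted inequality
on $\R$. The Sobolev inequality on $[x_0,x_0+\ell]$ gives
\begin{equation}\label{EQsob}
\ell^{2j}|f^{(j)}(x_0)|^2\le C_m\int\psi\big(|f|^2+\ell^{2m}|f^{(m)}|^2\big)\,,
\qquad0\le j<m\,.
\end{equation}

Suppose that the flow is the radial graph of $u(\phi,t)$, and put $q=u'$. Then
\begin{equation}\label{EQpolar}
\partial_s=\frac{e^{-u}}{\sqrt{1+q^2}}\,\partial_\phi\,,\qquad
\nu=\frac{(-1+iq)e^{i\phi}}{\sqrt{1+q^2}}\,,\qquad
k=\frac{e^{-u}}{\sqrt{1+q^2}}\Big(1-\frac{q'}{1+q^2}\Big)\,,
\end{equation}
and $u_t=-e^{-u}\sqrt{1+q^2}\,\SK$. By a \emph{monomial} with $n$ factors and order $J$
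we mean an expression
\[
b(u,q)\,q^{(j_1)}\cdots q^{(j_n)}\,,\qquad n\ge1,\quad j_l\ge0,\quad J=j_1+\dots+j_n\,,
\]
with $b$ smooth. Differentiation raises the order by at most one and does not lower the
number of factors. Since $k_s$ is a sum of monomials of order at most two, we find
\begin{equation}\label{EQu}
u_t=e^{-6u}q^{(5)}+R\,.
\end{equation}
Here $R$ is a sum of monomials of order at most five, and those of order exactly five
have at least two factors. (The full coefficient of $q^{(5)}$ is $e^{-6u}(1+q^2)^{-3}$,
and the difference from $e^{-6u}$ contains a factor $q$.)

\begin{lem}\label{Lshort}
Let $\kappa=e^{-6}$. There is $\delta_1\in(0,1)$ such that, whenever $|u|\le1$ and
$|q|\le\delta_1$, we have for $0<\ell\le1$ and $j\in\{0,3,6\}$
\[
\frac d{dt}\int\psi\,(q^{(j)})^2\le-\kappa\int\psi\,(q^{(j+3)})^2
+C\ell^{-2j-6}\int\psi\,q^2\,.
\]
\end{lem}

\begin{proof}
Let $m=j+3$. Consider terms $\int\psi^{(i)}P$, where $P$ is a monomial with $n\ge2$
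factors and order $J$. Call such a term \emph{admissible} if $i+J\le2m$ and either
$n\ge3$ or $J<2m$. Differentiating \eqref{EQu} $j+1$ times and integrating by parts
three times in the leading term gives
\[
\frac12\frac d{dt}\int\psi\,(q^{(j)})^2
=-\int\psi\,e^{-6u}(q^{(m)})^2+\text{admissible terms}\,.
\]
If a factor in an admissible term has order greater than $m$, the other factors have
total order less than $m$. An integration by parts then lowers the highest order and
produces only admissible terms. We may therefore assume that every factor has order at
most $m$.

Apply Lemma \ref{Linterp}(ii) to $q$, rescaled to intervals of length $\ell$, and sum.
For any $\eta>0$, each admissible term is at most
\[
\ell^{2m-i-J}\Big(C(\eta+\delta_1)\int\psi\,(q^{(m)})^2
+C_\eta\ell^{-2m}\int\psi\,q^2\Big)
\]
in absolute value. As $\ell^{2m-i-J}\le1$, the claim follows for small $\eta$ and
$\delta_1$.
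\end{proof}

\begin{prop}\label{Pshort}
There is an absolute constant $\varepsilon_2>0$ such that, if $\gamma_0$ is the radial
graph of $u_0$ with $\varepsilon=\vn{u_0}_{C^1}\le\varepsilon_2$, then $\gamma_t$ is a
radial graph for $0<t\le1$ and
\[
\vn u_\infty\le C\varepsilon\,,\qquad
\vn{q^{(j)}}_\infty\le C\varepsilon\,t^{-j/6}\quad(0\le j\le5)\,.
\]
\end{prop}

\begin{proof}
Let $T\in(0,1]$ be maximal such that on $[0,T)$ the flow is a radial graph with $|u|<1$
and $|q|<\delta_1$. Fix $t_0\in(0,T)$, take $\ell=t_0^{1/6}$, and set
\[
\Phi(t)=\int\psi\Big(q^2+\kappa t\,(q^{(3)})^2+\tfrac12\kappa^2t^2(q^{(6)})^2\Big)\,.
\]
By Lemma \ref{Lshort}, $\frac d{dt}\Phi\le C\ell^{-6}\Phi$ on $[0,t_0]$. Hence
$\Phi(t_0)\le C\Phi(0)\le C\varepsilon^2$. Since $x_0$ is arbitrary, \eqref{EQsob} with
$m=6$ gives the bounds on $q^{(j)}$ at time $t_0$. Now \eqref{EQu} gives
$|u_t|\le C\varepsilon t^{-5/6}$, which is integrable, so $|u|\le C\varepsilon$. For
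small $\varepsilon_2$ these bounds are strictly better than those defining $T$. By
continuity and Lemma \ref{Lgraph}, $T=1$ and the bounds hold on $(0,1]$.
\end{proof}

\section{Uniform stability of \texorpdfstring{$\omega$}{omega}-circles}\label{Sstab}

At time $1$ the curve of Proposition \ref{Pshort} has positive curvature. We then
parametrise by the tangent angle $\theta\in\R/2\pi\omega\Z$, a gauge in which
translations act linearly. In this section primes denote $\theta$-derivatives, and time
derivatives are taken at fixed $\theta$. Put $\rho=1/k$ and $v=-h-1$. Since
$\gamma'=\rho\tau$, $\tau'=\nu$ and $\nu'=-\tau$, we have
\begin{equation}\label{EQsupp}
\gamma+\nu=v'\tau-v\nu\,,\qquad\rho=1+v+v''\,.
\end{equation}
Also $v_t=-\SK$, and $M=N'$ by \eqref{EQforce}. The flow therefore becomes
\begin{equation}\label{EQv}
\rho v_t=-(N''+N)\,,\qquad N=-y'-\tfrac52\rho^{-6}\rho'^2\,,\qquad y=\rho^{-5}\rho'\,.
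\end{equation}
Write $\vn v_{C^2}=\sup(|v|+|v'|+|v''|)$. For $\ell\ge1$ define
\[
X=\int\psi\,v^2,\qquad A=\int\psi\,\rho'^2,\qquad B=\int\psi\,v_t^2,\qquad
Y=\frac12\int\psi\,\rho^{-5}\rho'^2\,.
\]

\begin{lem}\label{Lell}
Suppose $\vn v_{C^2}\le\delta$, where $\delta$ is below a small absolute constant. Then
\begin{equation}\label{EQlow}
\int\psi\,(v'^2+v''^2)\le C(X+A)\,.
\end{equation}
Moreover, each product $P=\rho^{(j_1)}\cdots\rho^{(j_n)}$ with $n\ge1$, $j_l\ge1$ and
$\sum j_l\le4$ satisfies
\begin{equation}\label{EQell}
\int\psi\,P^2\le C(A+B)\,.
\end{equation}
\end{lem}

\begin{proof}
It suffices to prove the unweighted inequalities on an interval $I$ of length one.
Lemma \ref{Linterp}(ii) with $m=3$ gives
$\int_I(v'^2+v''^2)\le\frac14\int_Iv'''^2+C\int_Iv^2$. Since $v'''=\rho'-v'$, this
yields \eqref{EQlow}.

Next, fix $x_I\in I$ and let $f=\rho-\rho(x_I)$. Then $|f|\le2\delta$ and
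$\int_If^2\le\int_I\rho'^2$. By \eqref{EQv}, $\rho^{(4)}=\rho^6v_t+R$, where $R$ is a sum
of products $P\ne\rho^{(4)}$ with bounded coefficients. Lemma \ref{Linterp}(ii) with
$m=4$, applied to $f$, gives
\[
\int_IR^2\le\frac14\int_I(\rho^{(4)})^2+C\int_I\rho'^2\,.
\]
Hence $\int_I(\rho^{(4)})^2\le C\int_I(v_t^2+\rho'^2)$, and \eqref{EQell} follows from
Lemma \ref{Linterp}(i).
\end{proof}

\begin{lem}\label{Llong}
There are absolute constants $\delta_2>0$ and $\ell_0\ge1$ such that, whenever
$\vn v_{C^2}\le\delta_2$ and $\ell\ge\ell_0$, we have $\frac14A\le Y\le A$ and
\[
\frac{dY}{dt}\le-\frac14B+\frac{C}{\ell^2}A\,,\qquad\qquad
\frac{dX}{dt}\le-A+\frac14B+\frac{C}{\ell^2}X\,.
\]
\end{lem}

\begin{proof}
Let $\vn v_{C^2}\le\delta$ with $\delta$ small. The comparison of $Y$ with $A$ holds
because $|\rho-1|\le\delta$.

{\bf The estimate for $Y$.}
Using $\rho_t=(1+\partial_\theta^2)v_t$ and \eqref{EQv}, we compute
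\begin{align*}
\frac{dY}{dt}
&=\int\psi\big(y\rho_t'-\tfrac52\rho^{-6}\rho'^2\rho_t\big)
=\int(\psi N-\psi'y)\rho_t\\
&=-\int\psi\rho v_t^2
+\int v_t\Big[2\psi'N'+\psi''N-(1+\partial_\theta^2)(\psi'y)\Big]\,.
\end{align*}
The bracket is bounded by $C\ell^{-1}\psi$ times a sum of terms $|P|$ as in Lemma
\ref{Lell}. The last integral is thus at most $C\ell^{-1}\sqrt{B(A+B)}$. This gives the
first inequality when $\ell_0$ is large.

{\bf The estimate for $X$.}
By \eqref{EQv},
\[
\frac12\frac{dX}{dt}=-\int N\,(1+\partial_\theta^2)(\psi kv)\,.
\]
Put $\chi=2\psi'v'+\psi''v$ and $w=\psi(1-k)+k\chi$. Since $k(v+v'')=1-k$,
\[
(1+\partial_\theta^2)(\psi kv)=w+2k'(\psi v)'+k''\psi v\,.
\]
By \eqref{EQell}, the last two terms contribute at most $C\delta(A+B)$. Since
$|w|\le C\delta\psi$, the formula for $N$ gives $-\int Nw\le-\int yw'+C\delta A$. Now
\[
w'=\psi\rho^{-2}\rho'+k'\chi+\psi'(1-k)+k\chi'\,.
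\]
Here $|k'\chi|\le C\delta\psi|\rho'|$, and the last two terms are bounded by
$C\ell^{-1}\psi(|v|+|v'|+|v''|)$. With \eqref{EQlow} we conclude that
\[
\frac12\frac{dX}{dt}\le-\int\psi\rho^{-7}\rho'^2+C\delta(A+B)
+C\ell^{-1}\sqrt{A(X+A)}\,.
\]
The second inequality follows when $\delta=\delta_2$ is small and $\ell_0$ is large.
\end{proof}

\begin{prop}\label{Plong}
There is an absolute constant $\varepsilon_3>0$ such that, if $k>0$ and
$\eta=\vn v_{C^2}+\vn{\rho'}_\infty\le\varepsilon_3$ at time $0$, then $k>0$ and
$\vn v_{C^2}\le C\eta$ for all $t\ge0$.
\end{prop}

\begin{proof}
Suppose that $k>0$ and $\vn v_{C^2}\le\delta_2$ on $[0,T]$, and take
$\ell=\ell_0\sqrt{1+T}$. By Lemma \ref{Llong}, the function $\Psi=X+(1+t)Y$ satisfies
\[
\frac{d\Psi}{dt}\le(Y-A)-\frac t4B+\frac C{\ell^2}\big(X+(1+t)A\big)
\le\frac C{\ell^2}\Psi\,.
\]
Thus $\Psi(T)\le C\Psi(0)\le C\eta^2$, and so $X+\ell^2A\le C\eta^2$ at time $T$.

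To turn this into a pointwise bound we use the radius and centre of the osculating
circle. Let
\[
U=(\rho-1,\ \gamma+\rho\nu)=(v+v'',\ v'\tau+v''\nu)\,.
\]
Then $|U|$ is comparable to $|v|+|v'|+|v''|$, and $U'=\rho'\,(1,\nu)$. By \eqref{EQsob}
with $m=1$ and \eqref{EQlow},
\[
|U(x_0,T)|^2\le C(X+A+\ell^2A)\le C\eta^2\,.
\]
As $x_0$ is arbitrary, $\vn{v(\cdot,T)}_{C^2}\le C\eta$, with $C$ independent of $T$. In
particular $k$ stays near $1$. If $C\varepsilon_3<\delta_2$, the claim follows by
continuity.
\end{proof}

\begin{thm}\label{TMstab}
There are absolute constants $\varepsilon_0,C>0$ with the following property. If
$\gamma_0$ is the radial graph of $u_0$ and $\vn{u_0}_{C^1}\le\varepsilon_0$, then
$\gamma_t$ is a radial graph with $\vn{u(\cdot,t)}_{C^1}\le C\vn{u_0}_{C^1}$ for all
$t\ge0$, and it converges exponentially fast in $C^\infty$ to an $\omega$-circle.
\end{thm}

\begin{proof}
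Let $\varepsilon=\vn{u_0}_{C^1}$. Proposition \ref{Pshort} covers $t\le1$. Together with
\eqref{EQpolar} it shows that $|\gamma+\nu|+|k-1|+|k_s|\le C\varepsilon$ at $t=1$. By
\eqref{EQsupp}, Proposition \ref{Plong} applies from that time on, and gives
$\vn v_{C^2}\le C\varepsilon$ for all $t\ge1$. The bound on $u$ now follows from
\eqref{EQsupp} and Lemma \ref{Lgraph}. Finally
$L=\int_0^{2\pi\omega}\rho\,d\theta\le4\pi\omega$ for $t\ge1$, so Theorem \ref{TMknown}
gives convergence.
\end{proof}

Unlike $\varepsilon_0$ and $C$, the rate of convergence may depend on $\omega$.

\begin{cor}\label{Cenergy}
There is an absolute constant $\varepsilon_1\in(0,1]$ such that the flow converges
exponentially fast to an $\omega$-circle whenever $\omega\ne0$ and
$(L^3E)[\gamma_0]\le\varepsilon_1\omega^2$.
\end{cor}

\begin{proof}
Take $\omega\ge1$ and scale so that $L=2\pi\omega$. Then $k(s_0)=1$ for some $s_0$, and
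\[
\int_\gamma|k_s|\,ds\le L^{-1}\sqrt{2L^3E}\le\sqrt{\varepsilon_1}=:\eta\,.
\]
If $\eta\le\frac12$, then $|\rho-1|\le2\eta$ and $\int|\rho_s|\,ds\le4\eta$. Translate so
that $\gamma+\rho\nu$ vanishes at $s_0$. Its derivative is $\rho_s\nu$, so
$|\gamma+\nu|\le6\eta$ everywhere. For small $\varepsilon_1$, Lemma \ref{Lgraph} and
Theorem \ref{TMstab} apply.
\end{proof}

\section{Growth of length for arbitrary initial data}\label{Sgrowth}

We now combine Corollary \ref{Cenergy} with the estimate
$E\le CL^{3/2}\vn\SK_2$ from \cite{AMWW}, which we rederive with an explicit constant.
Put $\varepsilon_*=\varepsilon_1\max\{1,\omega^2\}$.

\begin{thm}\label{TMgrowth}
Suppose that the flow does not converge exponentially fast to an $\omega$-circle. Then
$L(t)\to\infty$, and for all $t\ge0$
\[
\int_0^tL^{-3}\,dt'\le\Big(\frac{t}{18\pi^2\varepsilon_*}\Big)^{1/2}\,,\qquad
\max_{[0,t]}L\ge(18\pi^2\varepsilon_*t)^{1/6}\,.
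\]
\end{thm}

\begin{proof}
We have $L^3E\ge\varepsilon_*$ at all times. For $\omega\ne0$ this follows from Corollary
\ref{Cenergy}. For $\omega=0$ the curvature has a zero, and Fenchel's inequality gives
\[
2\pi\le\int|k|\,ds\le L\int|k_s|\,ds\le\sqrt{2L^3E}\,.
\]

At a given time, place the origin at the barycentre of the curve. Wirtinger's inequality
gives $\int h^2ds\le\int|\gamma|^2ds\le L^3/4\pi^2$. By \eqref{EQdil},
$\vn\SK_2^2\ge36\pi^2E^2L^{-3}$, that is, $\frac d{dt}E^{-1}\ge36\pi^2L^{-3}$. Writing
$\Theta(t)=\int_0^tL^{-3}dt'$, we obtain
\[
L^3\ge\frac{\varepsilon_*}{E}\ge36\pi^2\varepsilon_*\Theta\,,\qquad\text{so}\qquad
\frac d{dt}\Theta^2\le\frac1{18\pi^2\varepsilon_*}\,.
\]
This proves the first inequality. The second follows from
$\Theta(t)\ge t/\max_{[0,t]}L^3$.

If $E\to0$, then $L^3\ge\varepsilon_*/E\to\infty$. Otherwise $E^{-1}$ is bounded, so
$L^{-3}\in L^1(0,\infty)$. Also $L^{-3}\le E(0)/\varepsilon_*$, and therefore
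\[
\vn k_2\le2\pi|\omega|L^{-1/2}+L\sqrt{2E}\le c_0L
\]
with $c_0$ depending on $\gamma_0$. Since $\frac d{dt}L=-\int k\SK\,ds$, we get
$|\frac d{dt}L^{-3}|\le3c_0L^{-3}\vn\SK_2$. Both $L^{-3}$ and $\vn\SK_2$ lie in
$L^2(0,\infty)$. Hence $L^{-3}$ and its derivative are integrable, and $L^{-3}\to0$.
\end{proof}

\section{Embedded expanders}\label{Srings}

If $\SK=\lambda h$ with $\lambda>0$, then $(1+6\lambda t)^{1/6}\gamma$ solves the flow up
to reparametrisation, so $\gamma$ is an expander. We reduce this condition to an equation
of fourth order for the tangent angle. An equation of the same type is used in \cite{OW}
for critical points of the length-penalised energy.

\begin{lem}\label{Lreduce}
Let $\gamma$ be a smooth closed curve with $E>0$, and put $\lambda=3E/\int h^2ds$. Suppose
that a vector field $G$ along $\gamma$ satisfies
\[
G_s=\lambda h\nu\qquad\text{and}\qquad\theta_{ssss}=\IP G\nu\,.
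\]
Then $\SK=\lambda h$.
\end{lem}

\begin{proof}
Since $M=\theta_{ssss}$, we have $N\tau+M\nu-G=f\tau$ for a function $f$. Differentiating
and using \eqref{EQforce} gives $f_s=0$ and $fk=\SK-\lambda h$. Multiply by $h$ and
integrate. By \eqref{EQdil}, $-fL=3E-\lambda\int h^2ds=0$, so $f=0$.
\end{proof}

In this section and the next, primes denote $s$-derivatives. For $2\pi$-periodic functions
we write $\av f$ for the mean value, and
\[
(f,g)=\frac1\pi\int_0^{2\pi}fg\,ds\,,\qquad\vn f^2=2\av|f|^2\,.
\]
The functions $\sin js$ form an orthonormal basis of the odd functions. On odd functions,
let $\Pi f=f-(f,\sin s)\sin s$, and define $\partial^{-4}$ by
$\partial^{-4}\sin js=j^{-4}\sin js$.

\begin{thm}\label{TMrings}
For every sufficiently large $n$ there is an embedded expander with $n$-fold rotational
symmetry. It is the radial graph of a $2\pi$-periodic function $u_n$ with
$\vn{u_n}_\infty\le C/n$ and $\vn{u_n'}_\infty\le9$.
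\end{thm}

\begin{proof}
Let $\mathcal C$ be the closed convex subset of $H^2(\R/2\pi\Z)$ consisting of the odd
functions
\[
\vartheta=a\sin s+z\,,\qquad0.5\le a\le1.3\,,\quad z=\Pi z\,,\quad\vn{z''}\le\tfrac12\,.
\]
On $\mathcal C$ we have $\vn z\le\frac18$ and
$\vn z_\infty\le\frac12(\sum_{j\ge2}j^{-4})^{1/2}<0.15$. Therefore
\begin{equation}\label{EQC}
|\vartheta|\le1.45<\frac\pi2\,,\qquad
e_0:=\av\cos\vartheta\ge1-\tfrac14\vn\vartheta^2>0.57\,.
\end{equation}

{\bf The equation.}
Put $\alpha=1/n\le\frac12$, and define a Fourier multiplier by
$Se^{ims}=\frac{\alpha}{m+\alpha}e^{ims}$. Then $\frac1{i\alpha}e^{i\alpha s}Sf$ is a
primitive of $e^{i\alpha s}f$. The operator $S$ preserves the symmetry
$f(-s)=\overline{f(s)}$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{EQS}
\vn{Sf-\av f}_\infty\le C\alpha\vn f\,.
\end{equation}
Given $\vartheta\in\mathcal C$, set
\[
\gamma=\frac1{i\alpha}e^{i\alpha s}S(e^{i\vartheta})\,.
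\]
This is a closed unit-speed curve of length $2\pi n$, with $n$-fold symmetry and tangent
angle $\theta=\alpha s+\vartheta$. Its turning number is one. With
$P=e^{-i\vartheta}S(e^{i\vartheta})$ and $H=\Re P$, we have $\gamma=-\alpha^{-1}P\nu$ and
$h=-\alpha^{-1}H$. The function $H$ is even. By \eqref{EQS}, uniformly on $\mathcal C$,
\begin{equation}\label{EQP}
P=e_0e^{-i\vartheta}+O(\alpha)\,.
\end{equation}
In particular $H$ has a positive lower bound for small $\alpha$.

The constant in Lemma \ref{Lreduce} is $\lambda=\alpha^2\mu$, where
$\mu=\frac32\vn{\vartheta''}^2/\vn H^2$. The field
$G=-\mu e^{i\alpha s}S(He^{i\vartheta})$ satisfies $G_s=\lambda h\nu$. It therefore
suffices to solve
\begin{equation}\label{EQring}
\vartheta''''=\Xi_\alpha(\vartheta):=\IP G\nu
=-\mu\Im\big(e^{-i\vartheta}S(He^{i\vartheta})\big)\,.
\end{equation}
The function $\Xi_\alpha(\vartheta)$ is odd and $2\pi$-periodic. By \eqref{EQS} and
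\eqref{EQP},
\[
S(He^{i\vartheta})=e_0\av\cos^2\vartheta+O(\alpha)\,,\qquad
\vn H^2=2e_0^2\av\cos^2\vartheta+O(\alpha)\,.
\]
Hence $\Xi_\alpha=\Xi_0+O(\alpha)$ uniformly on $\mathcal C$, where
\[
\Xi_0(\vartheta)=\beta\sin\vartheta\,,\qquad\beta=\frac{3\vn{\vartheta''}^2}{4e_0}\,.
\]

{\bf Estimates for the limit.}
Since $\vn{\vartheta''}^2\le1.94$, \eqref{EQC} gives $\beta<2.6$. Since
$\vn{\sin^3s}^2=\frac58$,
\[
\vn{\sin\vartheta-a\sin s}\le\vn z+\frac{a^3}6\vn{\sin^3s}<0.42\,.
\]
It follows that
\begin{equation}\label{EQin}
\vn{(\partial^{-4}\Pi\Xi_0)''}\le\tfrac14\vn{\Pi\Xi_0}\le\tfrac14\cdot2.6\cdot0.42<0.3\,.
\end{equation}
If $a=0.5$, then $\vn\vartheta<0.52$, $e_0>0.93$ and $\vn{\vartheta''}^2\le0.5$. Thus
$\beta<0.41$, and
\begin{equation}\label{EQleft}
(\Xi_0,\sin s)\le\beta\vn\vartheta<0.22<a\,.
\end{equation}
If $a=1.3$, we use $\cos x\le1-0.4x^2$ for $|x|\le1.45$ to get $e_0\le1-0.2a^2=0.662$.
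Thus $\beta>1.9$, and
\begin{equation}\label{EQright}
(\Xi_0,\sin s)\ge1.9\,(1.3-0.42)>1.6>a\,.
\end{equation}

{\bf The fixed point.}
Define $\mathcal T\vartheta=\tilde a\sin s+\partial^{-4}\Pi\Xi_\alpha(\vartheta)$, where
$\tilde a$ is the point of $[0.5,1.3]$ nearest to $2a-(\Xi_\alpha(\vartheta),\sin s)$. For
small $\alpha$, \eqref{EQin} shows that $\mathcal T$ maps $\mathcal C$ into itself. The map
is continuous and its image is bounded in $H^4$, so Schauder's theorem gives a fixed point.
For small $\alpha$, \eqref{EQleft} and \eqref{EQright} show that this fixed point has
$0.5<a<1.3$. Hence $(\Xi_\alpha,\sin s)=a$, and \eqref{EQring} holds. As $S$ is bounded on
every Sobolev space, $\vartheta$ is smooth. Since $a\neq0$ we have $E>0$, so $\gamma$ is an
expander by Lemma \ref{Lreduce}.

Finally $h<0$, so by Lemma \ref{Lgraph} the curve is a radial graph with $\omega=1$. In
particular it is embedded. After dilating by $\alpha/e_0$, \eqref{EQP} gives
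\[
u_n=\log\frac{|P|}{e_0}=O(\alpha)\,,\qquad
\frac{du_n}{d\phi}=\frac{\Im P}{\Re P}=-\tan\vartheta+O(\alpha)\,.
\]
As $\tan1.45<8.3$, the proof is complete.
\end{proof}

Covering these curves $\omega$ times proves Theorem \ref{TMoverview}(c). Interpolation
gives $\vn{u_n}_{C^{0,\beta}}\to0$ for every $\beta<1$. Covering multiplies $L^3E$ by
$\omega^4$, which gives the upper bound on the energy threshold mentioned in the overview.

\begin{rmk}
The curvature of an expander cannot be nearly constant. Suppose that $\SK=\lambda h$ with
$\lambda>0$, and that $k>0$. Since $\int\SK\,ds=-\frac52\int kk_s^2\,ds$, \eqref{EQdil} gives
\[
-\lambda\int h\,ds\ge5E\min k=\tfrac53\lambda\,(\min k)\int h^2\,ds\,.
\]
By the Cauchy--Schwarz inequality and $L=-\int kh\,ds$,
\[
\min k\le\tfrac35L^{1/2}\vn h_2^{-1}\le\tfrac35\max k\,.
\]
We have not been able to reconcile this with the construction of expanders by small
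perturbation of a semicircle in \cite[Theorem 1.3]{AW}. Nothing in the present paper
depends on that theorem.
\end{rmk}

\section{The ideal lemniscate}\label{Slem}

No small parameter is available when $\omega=0$, so the estimates must be explicit. We
look for a tangent angle close to $a\sin s$, with $a$ near the first zero of the Bessel
function $J_0$. Recall that
\[
\av\cos(a\sin s)=J_0(a)\,,\qquad
\sin(a\sin s)=2\sum_{j\text{ odd}}J_j(a)\sin js\,.
\]
We use four values, which follow from the power series or from the tables in
\cite[Chapter 9]{AS}:
\[
J_0(2.3)>0.055,\quad J_0(2.5)<-0.048,\quad J_1(2.5)>0.497,\quad J_3(2.5)<0.217\,.
\]
On $[2.3,2.5]$ the function $J_1$ is decreasing, and $J_3$ is positive and increasing. The
bound $|J_j(a)|\le(a/2)^j/j!$ shows that the sum of $J_j(a)^2$ over odd $j\ge5$ is less
than $0.0007$. Hence, for $a\in[2.3,2.5]$,
\begin{equation}\label{EQbessel}
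(\sin(a\sin s),\sin s)>0.99\,,\qquad\vn{\Pi\sin(a\sin s)}<0.44\,.
\end{equation}

\begin{thm}\label{TMlem}
There is an expander with turning number zero that is symmetric in both coordinate axes.
It has exactly one self-intersection, a transverse double point at the origin, and its
curvature vanishes only there.
\end{thm}

\begin{proof}
Let $\mathcal Z\subset H^2(\R/2\pi\Z)$ be the closed convex set of functions
\[
z=\sum_{j\ge3,\ j\text{ odd}}b_j\sin js\qquad\text{with}\qquad\vn{z''}\le\tfrac32\,.
\]
On $\mathcal Z$ we have $\vn{z'}\le\frac12$ and $\vn z\le\frac16$.

{\bf Closing the curve.}
Let $z\in\mathcal Z$, $a\in[2.3,2.5]$ and $\theta=a\sin s+z$. By \eqref{EQbessel},
\begin{equation}\label{EQsigma}
\sigma:=(\sin\theta,\sin s)>0.82\,,\qquad\vn{\Pi\sin\theta}<0.61<\tfrac34\sigma\,.
\end{equation}
Thus $\partial_a\av\cos\theta=-\sigma/2<0$. Taylor's theorem and $z=\Pi z$ give
\[
|\av\cos\theta-J_0(a)|\le\tfrac12\vn z\,\vn{\Pi\sin(a\sin s)}+\tfrac14\vn z^2<0.044\,.
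\]
There is therefore a unique $a=a(z)\in(2.3,2.5)$ with $\av\cos\theta=0$, and it depends
continuously on $z$. We fix this value of $a$. Since $\theta$ is odd, the mean-zero
primitive $\gamma=x+iy$ of $e^{i\theta}$ is a closed curve of length $2\pi$ and turning
number zero.

Call $f$ \emph{antiperiodic} if $f(s+\pi)=-f(s)$. As $\theta$ is odd and antiperiodic, $x$ is
odd and $\pi$-periodic, while $y$, $k$ and $h=y\cos\theta-x\sin\theta$ are even and
antiperiodic.

{\bf The equation.}
Put
\[
\mu=\tfrac38\vn{\theta''}^2\,,\qquad\lambda=\frac{4\mu}{\vn h^2}\,,\qquad
g=\lambda h+\mu k\,.
\]
Then $\lambda$ is the constant in Lemma \ref{Lreduce}. The term $\mu k$ will be removed
again by a tangential field. It is included because $(h,k)=-2$, so that $h$ drops out of
the norm of $g$:
\[
\vn g^2=\lambda^2\vn h^2-4\lambda\mu+\mu^2\vn k^2=\mu^2\vn k^2\,.
\]
Consequently
\begin{equation}\label{EQg}
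\vn g\le\tfrac38\,(6.25+2.25)\sqrt{6.25+0.25}<8.13\,.
\end{equation}

The first component of $g\nu=(-g\sin\theta,\,g\cos\theta)$ is odd and $\pi$-periodic. The
second is even and antiperiodic. Hence $g\nu$ has mean zero, and we let $W$ be its
mean-zero primitive. The function $\Xi=\IP W\nu$ is odd and antiperiodic, so its Fourier
series contains only the terms $\sin js$ with $j$ odd. Wirtinger's inequality gives
$\vn\Xi\le\vn W\le\vn g$.

For any real constant $f$, the field $G=W-\mu\tau+(f,0)$ satisfies
\[
G_s=\lambda h\nu\,,\qquad\IP G\nu=\Xi-f\sin\theta\,.
\]
Choose $f=((\Xi,\sin s)-a)/\sigma$, so that the coefficient of $\sin s$ in $\IP G\nu$ is
$a$. The equation $\theta''''=\IP G\nu$ is then equivalent to
\[
z=\mathcal Tz:=\partial^{-4}\Pi(\Xi-f\sin\theta)\,.
\]

{\bf The fixed point.}
By \eqref{EQsigma}, the Cauchy--Schwarz inequality and \eqref{EQg},
\begin{equation}\label{EQT}
\vn{(\mathcal Tz)''''}\le\vn{\Pi\Xi}+\tfrac34\big(|(\Xi,\sin s)|+a\big)
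\le\tfrac54\vn\Xi+\tfrac34a<12.1\,.
\end{equation}
Only odd frequencies $j\ge3$ occur in $\mathcal Tz$, so
$\vn{(\mathcal Tz)''}<12.1/9<\frac32$. Thus $\mathcal T$ is a continuous map of
$\mathcal Z$ into itself, with image bounded in $H^4$. Schauder's theorem gives a fixed
point. It is smooth, because $\IP G\nu$ is as regular as $\theta$. By Lemma \ref{Lreduce},
$\gamma$ is an expander.

{\bf The shape.}
The sum of $j^{-4}$ over odd $j\ge3$ is $\pi^4/96-1<1/64$. So \eqref{EQT} gives
$\sum j^2|b_j|<1.6$, and in particular $|z|<0.2$. For odd $j$ we have
$|\cos js|\le j|\cos s|$, whence $|z'|\le1.6\,|\cos s|$. Therefore $k=a\cos s+z'$ has the
sign of $\cos s$. On $[0,\frac\pi2]$ the angle $\theta$ increases strictly from $0$ to a
value in $(2.1,2.7)\subset(\frac\pi2,\pi)$, and $\theta(\pi-s)=\theta(s)$.

It follows that $y$ is strictly increasing on $[0,\pi]$. By its symmetries, $x$ vanishes at
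$0$ and $\frac\pi2$. Its derivative $\cos\theta$ changes sign exactly once between these
points, from positive to negative. So $x>0$ on $(0,\frac\pi2)$, and by symmetry $x<0$ on
$(\frac\pi2,\pi)$. Since $\gamma(-s)=(-x(s),y(s))$, the only self-intersection is
$\gamma(\frac\pi2)=\gamma(-\frac\pi2)=0$. The tangents there are $e^{\pm i\theta(\pi/2)}$,
which are not parallel.
\end{proof}

\appendix

\section{An interpolation inequality}

The estimates of Sections \ref{Ssmooth} and \ref{Sstab} rest on the following standard
consequence of the Gagliardo--Nirenberg inequality.

\begin{lem}\label{Linterp}
Let $m\ge1$, $n\ge2$ and $0\le j_1,\dots,j_n\le m$, with $J=\sum j_l\le2m$. Let
$f\in C^m[0,1]$ satisfy $|f|\le\delta\le1$, and put
$\mathcal I=\int_0^1\prod_l|f^{(j_l)}|$. Then:
\begin{enumerate}
\item[(i)] $\mathcal I\le C\big(\vn{f^{(m)}}_2^2+\vn f_2^2\big)$.
\item[(ii)] If $n\ge3$ or $J<2m$, then
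$\mathcal I\le(\eta+C\delta)\vn{f^{(m)}}_2^2+C_\eta\vn f_2^2$ for every $\eta>0$.
\end{enumerate}
Here $C$ depends only on $m$ and $n$, and $C_\eta$ depends also on $\eta$.
\end{lem}

\begin{proof}
Write $\vn f_{H^m}^2=\vn{f^{(m)}}_2^2+\vn f_2^2$. The Gagliardo--Nirenberg inequality
\cite{N} states that
\[
\vn{f^{(j)}}_{2m/j}\le C\vn f_\infty^{1-j/m}\vn f_{H^m}^{j/m}\,,\qquad0\le j\le m\,.
\]
With H\"older's inequality this gives
\[
\mathcal I\le C\delta^{n-2}\vn f_\infty^{2-J/m}\vn f_{H^m}^{J/m}\,.
\]
Since $\vn f_\infty\le C\vn f_{H^m}$, we obtain (i), and also (ii) when $n\ge3$. When
$J<2m$, apply Young's inequality and then
$\vn f_\infty^2\le\eta'\vn f_{H^m}^2+C_{\eta'}\vn f_2^2$ with $\eta'$ small.
\end{proof}

\end{document}
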